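\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[A tropical Welters theorem]{A tropical Welters theorem and the converse of the Poincar\'e--Prym formula}
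\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14T20, 14H40, 14H42, 14C25, 05B35}

\begin{abstract}
We classify the principally polarized tropical abelian varieties which carry an effective curve of twice the minimal class. They are built from tropical Jacobians and Prym varieties by a gluing operation that is absent from Welters' classical theorem. For $g\geq 5$ we show that their locus has dimension exactly $3g+\max\{0,\lfloor (g-9)/4\rfloor\}$, whereas the classical locus has dimension $3g$. As a consequence, for every $g\geq 13$ the tropical Poincar\'e--Prym formula is satisfied on simple tropical abelian varieties which are not isogenous to any Prym variety or Jacobian, by curves which lift to no abelian variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $(A,\Theta)$ be a complex principally polarized abelian variety of dimension $g$. Its \emph{minimal class} is $c=[\Theta]^{g-1}/(g-1)!$. By the Poincar\'e formula, a curve has class $c$ in its Jacobian. Matsusaka \cite{Mat} proved the converse: if $c$ is effective, then $A$ is a product of Jacobians. This solves the Schottky problem in geometric terms.

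The Abel--Prym curve in a Prym variety has class $2c$. The converse in this case is due to Welters \cite{Wel}. We state it in a coarse form.

\begin{theorem*}[Welters]
If $A$ contains an irreducible curve of class $2c$, then $A$ is isogenous to a Jacobian or to the Prym variety of a possibly ramified double cover of curves.
\end{theorem*}

Welters also describes the isogenies which occur. For $g\geq5$ the resulting locus has dimension $3g$, the dimension of the Prym locus (see also \cite{JSZ}).

Three of these four statements have known tropical counterparts. Brannetti, Melo and Viviani \cite[\S7]{BMV} asked for tropical versions of the Poincar\'e formula and of Matsusaka's criterion. The first was proved by Gross and Shokrieh \cite{GS}, and the second recently by Ji \cite{Ji}. For a double cover $\widetilde\Gamma\to\Gamma$ of metric graphs, R\"ohrle and Zakharov \cite{RZ} showed that the Abel--Prym curve $C$ has class $2c$ in the continuous Prym variety. Ghosh and Shokrieh \cite{GhS} then used their tropical Fourier--Mukai transform to prove the full Poincar\'e--Prym formula
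\begin{equation}\label{eq:PP}
\frac{[C]^{\star d}}{d!}=2^d\,\frac{[\Theta]^{g-d}}{(g-d)!}\,,\qquad 1\leq d\leq g\,,
\end{equation}
where $\star$ is the Pontryagin product. The remaining question is the converse: which principally polarized tropical abelian varieties carry an effective curve satisfying \eqref{eq:PP}?

\subsection{Our contribution}
We answer this question in all dimensions, and the answer differs from the classical one.

A \emph{piece} is a graph $\Gamma$ with an automorphism $\tau$ satisfying $\tau^2=\id$, together with a sign $\varepsilon$. It defines the involution $\varepsilon\tau_*$ of $H_1(\Gamma,\bZ)$. Up to isogeny, the $(-1)$-eigenspace gives a Prym variety if $\varepsilon=1$, and the Jacobian of $\Gamma/\tau$ if $\varepsilon=-1$. These are the two cases of Welters' theorem. Two pieces can be glued by requiring that the flow through a $\tau$-stable edge of one equals the flow through a $\tau$-stable edge of the other. A \emph{Prym forest} is a collection of pieces glued in this way along a forest, with a choice of edge lengths (Definition~\ref{def:forest}). It determines a Euclidean lattice $H$ with an involution $\sigma$. We write $H^-=\ker(1+\sigma)$.

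\begin{maintheorem}[=Theorem~\ref{thm:class}]\label{A}
Let $X$ be a principally polarized tropical abelian variety with period lattice $(\Lambda,Q)$. Then $X$ carries an effective tropical $1$-cycle of class $2c$ if and only if, for some Prym forest, $(\Lambda,2Q)$ is isometric to a lattice $L$ with
\[(1-\sigma)H\subseteq L\subseteq H^-\,.\]
\end{maintheorem}

No gluing is needed when the curve is $3$-connected (Corollary~\ref{cor:3conn}), or when it comes from an algebraic curve (Proposition~\ref{prop:skeleton}). One might therefore expect gluing to produce only degenerate Prym varieties. In fact it produces larger families. Let $\cW_g$ be the set of positive-definite forms $Q$ on $\bZ^g$ for which $2c$ is effective.

\begin{maintheorem}[=Theorem~\ref{thm:dim}]\label{B}
For every $g\geq5$,
\[\dim\cW_g=3g+\max\Big\{0,\Big\lfloor\frac{g-9}{4}\Big\rfloor\Big\}\,.\]
\end{maintheorem}

Thus $\dim\cW_g$ grows like $13g/4$. While Matsusaka's criterion carries over to the tropical setting unchanged, Welters' criterion does not.

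\begin{maintheorem}[=Theorem~\ref{thm:exotic}]\label{C}
For every $g\geq13$ there is a simple principally polarized tropical abelian variety $X$ of dimension $g$ with the following properties.
\begin{enumerate}
\item[(i)] $X$ carries a connected effective tropical $1$-cycle $C$ satisfying \eqref{eq:PP} for all $d$.
\item[(ii)] $X$ is not isogenous to any product of tropical Jacobians and tropical Prym varieties.
\item[(iii)] Let $A$ be any $g$-dimensional principally polarized abelian variety with skeleton $X$, over a non-archimedean field of characteristic zero. Then twice the minimal class of $A$ is not effective.
\end{enumerate}
\end{maintheorem}

The passage from a curve of class $2c$ to an involution of its Jacobian follows Welters. The link between isometries of cycle lattices and graphic matroids is the tropical Torelli theorem of Caporaso and Viviani \cite{CV}. The description of anti-invariant cycles by signed graphs, which underlies \S\ref{sec:moduli}, appears in \cite{RZ2}. The new ingredients are the gluing of pieces and the exact count of moduli. We treat only curves here; the tropical analogue of Debarre's conjecture \cite{Deb} on minimal classes of higher dimension is not addressed.

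\subsection{Structure of the paper}
In \S\ref{sec:prelim} we translate the existence of a curve of class $2c$ into lattice theory. In \S\ref{sec:inv} we classify the involutions of tropical Jacobians and prove Theorem~\ref{A}. In \S\ref{sec:moduli} we bound the number of moduli of a Prym forest and construct forests attaining the bound, which proves Theorem~\ref{B}. In \S\ref{sec:cons} we compare with algebraic geometry and prove Theorem~\ref{C}.

\subsection*{Notations and conventions}
\begin{itemize}
\item[(i)] Graphs are finite. They may be disconnected and may have loops and multiple edges. Automorphisms act on oriented edges, and $\bar e$ is the reverse of $e$.
\item[(ii)] We write $H(\Gamma)=H_1(\Gamma,\bZ)$. The coefficient of an oriented edge $e$ in a cycle $x$ is $x_e=-x_{\bar e}$. We call $x\mapsto x_e$ the \emph{form} of $e$.
\item[(iii)] An involution is allowed to be the identity.
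\end{itemize}

\section{Preliminaries on tropical abelian varieties}\label{sec:prelim}

We refer to \cite{GS,GhS} for tropical cycles and tropical homology.

\subsection{Period lattices}
A principally polarized tropical abelian variety is given by a lattice $\Lambda$ with a positive-definite real symmetric form $Q$. It is the real torus $X=N_\bR/\Lambda$ with integral structure $N=\Lambda^*$, where $\Lambda$ is embedded by $\lambda\mapsto Q(\lambda,\cdot)$. We have $H_{1,1}(X)=\Lambda\otimes N=\End(\Lambda)$, and the minimal class $c$ is the identity (see \cite[\S9]{GS}, \cite[\S6]{GhS}).

We call $X$ \emph{simple} if it has no proper nonzero subtorus of rational slope. Equivalently, $\Lambda_\bQ$ has no nontrivial $Q$-orthogonal decomposition. We put
\[\rho(X)\coloneqq\dim_\bQ\operatorname{span}_\bQ\{Q(\lambda,\mu)\mid\lambda,\mu\in\Lambda\}\,.\]
This number depends only on the subspaces $\Lambda_\bQ$ and $N_\bQ$ of $N_\bR$, so it is an isogeny invariant. If $Q=\sum_j\ell_ju_j^2$ with $\ell_j\in\bR$ and rational linear forms $u_j$, then
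\begin{equation}\label{eq:rho}
\rho(X)\leq\dim_\bQ\operatorname{span}_\bQ\{u_j^2\}\,,
\end{equation}
with equality when the $\ell_j$ are linearly independent over $\bQ$.

\subsection{Jacobians and Prym varieties}
Let $\Gamma$ be a graph with edge lengths $\ell_e>0$. The period lattice of its Jacobian is $H(\Gamma)$ with the form
\[\langle x,y\rangle=\sum_e\ell_ex_ey_e\,.\]
If $\tau$ is the involution of a harmonic double cover $\widetilde\Gamma\to\Gamma$, the continuous Prym variety $\Prym_c(\widetilde\Gamma/\Gamma)$ has period lattice $(1-\tau_*)H(\widetilde\Gamma)$ with the form $\frac12\langle\cdot,\cdot\rangle$. The divisorial Prym variety is isogenous to it \cite[\S4]{RZ}.

\subsection{Curves of twice the minimal class}

\begin{lemma}\label{lem:dict}
For $X$ with period lattice $(\Lambda,Q)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ carries an effective tropical $1$-cycle of class $2c$.
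\item[(b)] There are a metric graph $\Gamma$ and homomorphisms $i\colon\Lambda\to H(\Gamma)$ and $\pi\colon H(\Gamma)\to\Lambda$ with $\pi i=2$ and
\begin{equation}\label{eq:adj}
\langle i\lambda,x\rangle=Q(\lambda,\pi x)\qquad\text{for all }\lambda\in\Lambda,\ x\in H(\Gamma)\,.
\end{equation}
\item[(c)] There are a metric graph $\Gamma$ and an isometric involution $\sigma$ of $H=H(\Gamma)$ such that $(\Lambda,2Q)$ is isometric to a lattice between $(1-\sigma)H$ and $H^-$.
\end{enumerate}
The data in \textup{(b)} and \textup{(c)} are related by $\sigma=1-i\pi$. If $\Gamma$ is connected, then the cycle in \textup{(a)} can be chosen connected.
\end{lemma}

\begin{proof}
Given a cycle as in (a), let $\Gamma$ be its support. For an oriented edge $e$, let $u_e\in N$ be its primitive direction multiplied by its weight. Define $\ell_e>0$ by requiring that the displacement along $e$ is $\ell_eu_e$. The balancing condition says that $i\lambda\coloneqq\sum_eu_e(\lambda)\,e$ is a cycle for every $\lambda$. Let $\pi$ be the map $H(\Gamma)\to H_1(X,\bZ)=\Lambda$. Adding displacements along a cycle $x$ gives $Q(\pi x,\cdot)=\sum_ex_e\ell_eu_e$, which is \eqref{eq:adj}. The class of the tropical cycle is that of $\sum_ee\otimes u_e$, which is $\pi i\in\End(\Lambda)$. This proves (b).

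Conversely, given (b), define $u_e\in N$ by $u_e(\lambda)=(i\lambda)_e$. By \eqref{eq:adj} there is a map $\Gamma\to X$ with derivative $u_e$ on each edge $e$. It is balanced at every vertex. The pushforward of $\Gamma$ is effective and has class $\pi i=2$.

Given (b), put $\sigma=1-i\pi$. It is self-adjoint and $\sigma^2=1$, so it is an isometry. Moreover $\sigma i=-i$, $(1-\sigma)H\subseteq i\Lambda$ and $\langle i\lambda,i\mu\rangle=2Q(\lambda,\mu)$. This proves (c). Given (c), let $i$ be the isometry and put $\pi=i^{-1}(1-\sigma)$. Then $\pi i=2$, and $\langle i\lambda,x\rangle=\frac12\langle i\lambda,(1-\sigma)x\rangle=Q(\lambda,\pi x)$.
\end{proof}

Fix the underlying graph and the maps $i,\pi$ in (b). Then \eqref{eq:adj} is a system of rational linear equations in $(\ell,Q)$. Hence $\cW_g$ is a countable union of relatively open rational polyhedral cones, and $\dim\cW_g$ is the largest dimension of such a cone. On a rational cone of dimension $d$ the maximum of $\rho$ is $d$. Therefore
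\begin{equation}\label{eq:dimrho}
\dim\cW_g=\max\{\rho(X)\mid \dim X=g\text{ and }2c\text{ is effective on }X\}\,.
\end{equation}

\section{Involutions of tropical Jacobians}\label{sec:inv}

\subsection{Prym forests}

\begin{definition}
A \emph{piece} is a triple $(\Gamma,\tau,\varepsilon)$, where $\tau$ is an involution of the graph $\Gamma$ and $\varepsilon=\pm1$. Put $\sigma=\varepsilon\tau_*$. A \emph{port} is an oriented edge $e$ with $\tau e\in\{e,\bar e\}$. Its \emph{sign} $\eta$ is $\varepsilon$ if $\tau e=e$, and $-\varepsilon$ if $\tau e=\bar e$. Thus $(\sigma x)_e=\eta x_e$ for all $x\in H(\Gamma)$.
\end{definition}

\begin{definition}\label{def:forest}
A \emph{Prym forest} consists of:
\begin{enumerate}
\item[(i)] a finite forest $F$, with a piece $(\Gamma_t,\tau_t,\varepsilon_t)$ for each node $t$;
\item[(ii)] for each edge $tt'$ of $F$, a port $e$ of $\Gamma_t$ and a port $e'$ of $\Gamma_{t'}$ of the same sign, where one port may serve several edges of $F$;
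\item[(iii)] $\tau_t$-invariant lengths $\ell_e\geq0$ on the edges of each $\Gamma_t$.
\end{enumerate}
Its lattice is
\[H=\Big\{(x_t)\in\bigoplus_tH(\Gamma_t)\ \Big|\ (x_t)_e=(x_{t'})_{e'}\text{ for every edge }tt'\text{ of }F\Big\}\,,\]
with the involution $\sigma=\bigoplus_t\varepsilon_t\tau_{t*}$ and the form $\sum_t\langle x_t,y_t\rangle$. We require this form to be positive-definite on $H$. The Prym forest is \emph{unglued} if $F$ has no edges.
\end{definition}

Let $e$ be an edge of a graph $\Gamma$ from $v$ to $w$, and let $e'$ be an edge of a disjoint graph $\Gamma'$ from $v'$ to $w'$. Their \emph{series connection} is obtained by deleting $e$ and $e'$, identifying $v'$ with $w$, and adding one edge from $v$ to $w'$. The new edge takes the place of both $e$ and $e'$, and the cycle lattice of the result is
\[\{(x,x')\in H(\Gamma)\oplus H(\Gamma')\mid x_e=x'_{e'}\}\,.\]

\begin{lemma}\label{lem:graphic}
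The lattice $H$ of a Prym forest is isometric to $H(\Gamma)$ for a metric graph $\Gamma$.
\end{lemma}

\begin{proof}
Perform one series connection for each edge of $F$, giving the new edge the sum of the two old lengths. The edges of length zero contain no circuit, because the form is definite. Contracting them does not change the lattice.
\end{proof}

\subsection{Isometries of cycle lattices}
The next lemma is a form of the tropical Torelli theorem \cite{CV}. We include a proof because we need it for a given isometry.

\begin{lemma}\label{lem:torelli}
Let $\Gamma$ be a metric graph in which the forms of the edges are nonzero and pairwise non-proportional. Then every isometry of $H(\Gamma)$ permutes these forms up to sign, and the induced permutation of the edges preserves lengths.
\end{lemma}

\begin{proof}
Put $H=H(\Gamma)$ and $|x|_1=\sum_e\ell_e|x_e|$. We claim that the Voronoi cell
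\[V=\{y\in H_\bR\mid 2\langle y,x\rangle\leq\langle x,x\rangle\text{ for all }x\in H\}\]
equals $V'=\{y\in H_\bR\mid 2\langle y,x\rangle\leq|x|_1\text{ for all }x\in H_\bR\}$. We have $V'\subseteq V$ because $|x|_1\leq\langle x,x\rangle$ on $H$. Conversely, every real cycle is a nonnegative combination of compatibly oriented circuits. The norm $|\cdot|_1$ is additive on such a combination, and $|x|_1=\langle x,x\rangle$ for a circuit. Hence $V\subseteq V'$.

So $|\cdot|_1$ is twice the support function of $V$, and every isometry preserves it. It fails to be locally linear exactly along the distinct hyperplanes $x_e=0$. The forms $x_e$ are primitive, so they are permuted up to sign. The length $\ell_e$ is determined by the jump of the gradient across $x_e=0$.
\end{proof}

We use two facts from graph theory; see \cite[\S5.3 and \S8.3]{Ox}.

First, every automorphism of the cycle matroid of a simple $3$-connected graph is induced by a unique automorphism of the graph (Whitney).

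Second, let $\Gamma$ be loopless and $2$-connected, with at least three edges. Then $\Gamma$ is an iterated $2$-sum of graphs $\Gamma_t$ indexed by the nodes of a tree $T$. Each $\Gamma_t$ has at least three edges and is a cycle, a bond (two vertices joined by parallel edges), or simple and $3$-connected. No two cycles and no two bonds are adjacent in $T$. Each edge of $T$ corresponds to a pair of \emph{virtual} edges along which the sum is taken, and the other edges of the $\Gamma_t$ are the edges of $\Gamma$. The tree and the matroids of the $\Gamma_t$ are uniquely determined by the matroid of $\Gamma$ (Tutte, Cunningham--Edmonds \cite{CE}).

\begin{proposition}\label{prop:inv}
Let $\Gamma$ be a metric graph and $\sigma$ an isometric involution of $H(\Gamma)$. Then $(H(\Gamma),\sigma)$ is isometric to the lattice with involution of a Prym forest.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a $2$-connected graph.} Contract all bridges. If two edges have proportional forms, these forms agree up to sign; contract one of the edges and add its length to the other. These operations preserve the Euclidean lattice, so we may assume that Lemma~\ref{lem:torelli} applies. Then $\sigma$ induces a length-preserving involution of the edge set. It is an automorphism of the matroid, since circuits are the minimal supports of nonzero cycles.

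In particular $\sigma$ permutes the blocks of $\Gamma$, and $H(\Gamma)$ is the orthogonal sum of their cycle lattices. Two exchanged blocks $B,B'$ give the piece formed by $B\sqcup B$, the exchange of the two copies, and $\varepsilon=1$. A stable block which is a loop gives a piece with $\tau=\id$. So we may assume that $\Gamma$ is loopless and $2$-connected. It then has at least three edges.

\emph{Step 2: the action on the tree.} Let $T$ and $\Gamma_t$ be as above. The lattice $H(\Gamma)$ consists of the tuples in $\bigoplus_tH(\Gamma_t)$ which agree on each pair of suitably oriented virtual edges. It surjects onto each $H(\Gamma_t)$, because every edge of every $\Gamma_t$ lies on a circuit.

By uniqueness, $\sigma$ induces an involution of $T$ and of the set of all edges of the graphs $\Gamma_t$. An edge of $T$ divides the edges of $\Gamma$ into two sets $E_1,E_2$. The form of the corresponding virtual edge is primitive on $H(\Gamma)$, and its kernel consists of the sums of a cycle on $E_1$ and a cycle on $E_2$. Hence $\sigma$ permutes the forms of virtual edges up to sign, compatibly with its action on $T$.

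If $\sigma$ reverses an edge of $T$, subdivide that edge by a node carrying a bond with two edges. Now the fixed nodes span a nonempty subtree $T_0$. For $t\in T_0$, we obtain an involution $\sigma_t$ of $H(\Gamma_t)$ induced by a signed permutation of the edges.

\emph{Step 3: the fixed nodes.} Suppose that $\Gamma_t$ is $3$-connected or a bond. Then the permutation is induced by an involution $\tau_t$ of $\Gamma_t$; for a bond, take the one fixing both vertices. The map $\sigma_t\tau_{t*}$ multiplies each coordinate by a sign. It sends each circuit to plus or minus itself, and any two edges lie on a common circuit. So all the signs agree, and $\sigma_t=\varepsilon_t\tau_{t*}$ for some $\varepsilon_t=\pm1$.

Suppose that $\Gamma_t$ is a cycle, oriented coherently. All its edges have the same form, and $\sigma_t$ acts on $H(\Gamma_t)=\bZ$ by a sign $\eta$. We replace $\Gamma_t$ by several pieces. The first is a loop with $\tau=\id$ and $\varepsilon=\eta$. Its edge takes the place of all the fixed edges of $\Gamma_t$. For each exchanged pair $e,e'$ of edges we add a triangle with edges $e,e',f$, with the reflection exchanging $e$ and $e'$, and with $\varepsilon=-\eta$. Then $f$ is a port of sign $\eta$, and we glue it to the loop. This changes neither the lattice nor the involution.

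The fixed virtual edges are those belonging to edges of $T_0$. They are now ports. Paired ports have the same sign, because they define the same nonzero form on $H(\Gamma)$.

\emph{Step 4: the exchanged branches.} The rest of $T$ consists of pairs of branches exchanged by $\sigma$. Such a pair is attached to one of our pieces $(\Gamma',\tau,\varepsilon)$ along two distinct virtual edges $e$ and $\tau e$. Let $B$ be the $2$-sum of the graphs in the branch at $e$, and let $r\colon H(\Gamma)\to H(B)$ be the projection. Enlarge $\Gamma'$ by series connections with one copy of $B$ at $e$ and a second copy at $\tau e$. Then $\tau$ extends to the enlarged graph by exchanging the copies.

The map $x\mapsto\varepsilon\,r(\sigma x)$ identifies the cycle lattice of the branch at $\tau e$ with $H(B)$. It preserves edge lengths, and the coefficient of the virtual edge in $\varepsilon\,r(\sigma x)$ is $x_{\tau e}$. So the two branches may be replaced by the two copies of $B$, with components $r(x)$ and $\varepsilon\,r(\sigma x)$. In these coordinates $\sigma$ acts as $\varepsilon$ times the exchange. Doing this for every pair of branches, and giving all virtual edges length zero, we obtain the required Prym forest.
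\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:class}
A principally polarized tropical abelian variety with period lattice $(\Lambda,Q)$ carries an effective tropical $1$-cycle of class $2c$ if and only if $(\Lambda,2Q)$ is isometric to a lattice between $(1-\sigma)H$ and $H^-$ for some Prym forest.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:graphic} and Proposition~\ref{prop:inv}, the pairs $(H,\sigma)$ in Lemma~\ref{lem:dict}(c) are exactly those given by Prym forests.
\end{proof}

In this situation we say that $X$ \emph{comes from} the Prym forest. Jacobians and continuous Prym varieties come from a single piece.

\section{The number of moduli}\label{sec:moduli}

Throughout this section, put $\kappa(g)=\max\{0,\lfloor(g-9)/4\rfloor\}$. Note that $\kappa(a)+\kappa(b)\leq\kappa(a+b)$ for $a,b\geq0$.

\subsection{The upper bound}

\begin{lemma}\label{lem:matrix}
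Consider a rational matrix with at most two nonzero entries in each column. Let $U$ be its kernel, let $n=\dim U$, and let $d$ be the dimension of the subspace of $\Sym^2U^*$ spanned by the squares of the coordinates. Then $d\leq3n$. If some column has at most one nonzero entry, and its coordinate does not vanish on $U$, then $d\leq3n-1$.
\end{lemma}

\begin{proof}
Apply the following operations for as long as possible.
\begin{enumerate}
\item[(i)] Delete a column whose coordinate vanishes on $U$.
\item[(ii)] Delete a row which lies in the span of the other rows.
\item[(iii)] If a row has exactly two nonzero entries, use it to eliminate one of the two variables, and then delete it.
\end{enumerate}
They preserve $U$ and $d$. Operation (iii) merges two columns into one with at most two nonzero entries, and with at most one if either of the two had only one. So the hypotheses are also preserved.

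At the end there are $E$ columns and $R$ independent rows, and every row has at least three nonzero entries. Thus $n=E-R$ and $3R\leq2E$, which gives $d\leq E\leq3n$. Under the additional hypothesis we have $3R\leq2E-1$, so $d\leq3n-1$.
\end{proof}

\begin{lemma}\label{lem:piece}
Let $(\Gamma,\tau,\varepsilon)$ be a piece. Let $U$ be a subspace of $H(\Gamma)^-\otimes\bQ$ cut out by the forms of some set of edges, and let $n=\dim U$. The squares of the forms of all edges span a subspace of $\Sym^2U^*$ of dimension $d\leq3n$. If the form of some port is nonzero on $U$, then
\begin{equation}\label{eq:ported}
d-1\leq3(n-1)+\Big\lfloor\frac{n-1}4\Big\rfloor\,.
\end{equation}
\end{lemma}

\begin{proof}
Ports of positive sign vanish on $H(\Gamma)^-$, so a port which is nonzero on $U$ has negative sign.

Let $\varepsilon=1$. A chain with $\tau_*x=-x$ vanishes on edges with $\tau e=e$, and is given by one variable for each remaining orbit of edges. The cycle condition is automatic at a fixed vertex, and gives one equation for each other orbit of vertices. Each variable occurs in at most two equations. The endpoints of a negative port lie in the same orbit, so its variable occurs in at most one.

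Let $\varepsilon=-1$. A cycle with $\tau_*x=x$ vanishes on edges with $\tau e=\bar e$; delete these edges. Pushforward identifies the invariant rational cycles with $H_1(\Gamma/\tau,\bQ)$, and rescales each coordinate by $1$ or $2$. This space is the kernel of the incidence matrix of $\Gamma/\tau$. The row of any one vertex is redundant. Omitting the row of an endpoint of a given negative port leaves at most one nonzero entry in its column.

In both cases, passing to $U$ amounts to deleting columns. Lemma~\ref{lem:matrix} gives $d\leq3n$, and $d\leq3n-1$ if a port is nonzero. The latter implies \eqref{eq:ported} for $n\geq5$. For $1\leq n\leq4$ we have $d\leq n(n+1)/2\leq3n-2$, which is \eqref{eq:ported}.
\end{proof}

\begin{proposition}\label{prop:upper}
If $X$ has dimension $g$ and comes from a Prym forest, then $\rho(X)\leq3g+\kappa(g)$. If the forest is unglued, then $\rho(X)\leq3g$.
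\end{proposition}

\begin{proof}
Put $U=H^-\otimes\bQ=\Lambda_\bQ$. By \eqref{eq:rho}, it suffices to bound the dimension of the span of the squares of the edge forms on $U$.

Delete from $F$ every edge whose ports vanish on $U$. Let $U_t\subseteq H(\Gamma_t)^-\otimes\bQ$ be the subspace where these ports vanish. Let $n_t$ and $d_t$ be the numbers attached to $U_t$ in Lemma~\ref{lem:piece}. Then $U$ is a direct sum over the components of the remaining forest, and each summand is a fibre product of spaces $U_t$ along nonzero linear forms.

Consider one summand. Let $n$ be its dimension, and let $d$ be the dimension of the span of its squares. If the component is a single node, then $d\leq3n$. Otherwise every node has a nonzero port. Attach the nodes one at a time. Each new node is glued along one nonzero form, and the square of that form is already in the span. Hence
\[n-1=\sum_t(n_t-1)\,,\qquad d-1\leq\sum_t(d_t-1)\,.\]
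By \eqref{eq:ported} we obtain $d\leq3n-2+\lfloor(n-1)/4\rfloor\leq3n+\kappa(n)$. Summing over the components proves both statements.
\end{proof}

\subsection{Pieces with the largest number of moduli}

\begin{lemma}\label{lem:examples}
For every $n\geq5$ there are pieces $P_n$ and $P_n'$, with $\varepsilon=1$ and $H^-$ of rank $n$, such that the following hold on $U=H^-\otimes\bQ$.
\begin{enumerate}
\item[(i)] For $P_n$, the squares of the edge forms span a space of dimension $3n$.
\item[(ii)] For $P_n'$, they span a space of dimension $3n-1$, and there is a port whose form is nonzero.
\item[(iii)] In both cases, if $U^*=U_1\oplus U_2$ and every edge form lies in $U_1\cup U_2$, then $U_1=0$ or $U_2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a connected trivalent graph $\Gamma_0$ of genus $n-2$ such that the squares of its $3n-9$ edge forms are linearly independent. Indeed, start from the theta graph and repeatedly replace a vertex by a triangle. If two edges at that vertex have forms $\alpha$ and $\beta$, the new edges have forms $w$, $w+\alpha$, $w-\beta$, with $w$ a new variable. This adds the independent elements $w^2$, $w\alpha$, $w\beta$ modulo quadrics in the old variables.

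Since $n-2\geq3$, we can choose edges $e_1,e_2,e_3$ of $\Gamma_0$ whose forms $\alpha_1,\alpha_2,\alpha_3$ are independent. Subdivide them at six distinct points:
\[p_1,p_3\in e_1\,,\qquad p_2,p_5\in e_2\,,\qquad p_4,p_6\in e_3\,.\]
Take two copies of the subdivided graph, exchanged by $\tau$, with marked points $p_j'$ and $p_j''$. To \emph{cross} a pair $(p_j,p_k)$ means to add the two edges $p_j'p_k''$ and $p_j''p_k'$. Define $P_n$ by crossing $(p_1,p_2)$, $(p_3,p_4)$ and $(p_5,p_6)$. Define $P_n'$ by crossing the first two pairs and adding the single edge $p_5'p_5''$. This last edge is a port of negative sign.

An anti-invariant cycle is determined by its restriction to the first copy. This restriction is a flow with equal inflows $x$ at $p_1,p_2$, equal inflows $y$ at $p_3,p_4$, and an inflow $z$ at $p_5$. For $P_n$ there is also an inflow $z$ at $p_6$. The total inflow vanishes, so $z=-(x+y)$ for $P_n$, and $z=-2(x+y)$ for $P_n'$. There is no other constraint. Hence $\dim U=n$, the forms $x,y,z$ are pairwise independent, and for $S=\operatorname{span}(x,y)$ we have $U^*/S=H(\Gamma_0)_\bQ^*$.

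Consider the filtration $\Sym^2S\subseteq S\cdot U^*\subseteq\Sym^2U^*$. Its graded pieces are
\[\Sym^2S\,,\qquad S\otimes H(\Gamma_0)^*_\bQ\,,\qquad\Sym^2H(\Gamma_0)^*_\bQ\,.\]
Let $W$ be the span of the squares of the edge forms. It contains $x^2,y^2,z^2$, which span the first piece. The forms of the two segments adjacent to a marked point differ by the inflow at that point. Taking the differences of their squares gives, up to scalars, the elements
\[x\otimes\alpha_1\,,\quad y\otimes\alpha_1\,,\quad x\otimes\alpha_2\,,\quad z\otimes\alpha_2\,,\quad y\otimes\alpha_3\]
of the second piece, and also $z\otimes\alpha_3$ for $P_n$. These elements are independent. Finally, the image of $W$ in the third piece has dimension $3n-9$. Therefore $\dim W\geq3n$ for $P_n$, and $\dim W\geq3n-1$ for $P_n'$. The proof of Lemma~\ref{lem:piece} gives the reverse inequalities. This proves (i) and (ii).

For (iii), note that three pairwise independent edge forms satisfying a linear relation must lie in the same summand. This applies to $x,y,z$, and to the three forms at each trivalent vertex of the first copy. As that copy is connected, all edge forms lie in one summand. They span $U^*$, so the other summand is zero.
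\end{proof}

\begin{proposition}\label{prop:lower}
For every $g\geq5$ there is a simple $X$ of dimension $g$ with $\rho(X)=3g+\kappa(g)$ which carries a connected effective $1$-cycle of class $2c$.
\end{proposition}

\begin{proof}
For $g\leq12$, take the Prym forest with the single piece $P_g$. For $g\geq13$, put $s=\lfloor(g-1)/4\rfloor$ and choose $n_1,\dots,n_s\geq5$ with $\sum_t(n_t-1)=g-1$. Take the pieces $P'_{n_1},\dots,P'_{n_s}$ and glue them along a path, using the one port of each piece for all the gluings. In either case, give the orbits of edges positive lengths which are linearly independent over $\bQ$. Let $X$ be defined by $L=H^-$. The graph in Lemma~\ref{lem:graphic} is connected, so $X$ carries a connected effective cycle of class $2c$.

For $g\leq12$, Lemma~\ref{lem:examples}(i) and the equality case of \eqref{eq:rho} give $\rho(X)=3g$. Let $g\geq13$, and let $U_t$ be the space $U$ of $P'_{n_t}$. Then $\Lambda_\bQ^*$ is the sum of the spaces $U_t^*$, amalgamated along the common port form $z$. It has dimension $g$. The subspaces $\Sym^2U_t^*$ are independent modulo $z^2$, so
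\[\rho(X)=1+\sum_t(3n_t-2)=3g-2+s=3g+\kappa(g)\,.\]

Suppose that $\Lambda_\bQ=\Lambda_1\oplus\Lambda_2$ is an orthogonal decomposition. Since the lengths are independent, $u(\lambda_1)u(\lambda_2)=0$ for every edge form $u$ and all $\lambda_j\in\Lambda_j$. So each edge form vanishes on $\Lambda_1$ or on $\Lambda_2$. By Lemma~\ref{lem:examples}(iii), all the forms of one piece vanish on the same summand. When there are several pieces they share the form $z\neq0$, so this summand is the same for all of them. It is therefore zero, and $X$ is simple.
\end{proof}

\begin{theorem}\label{thm:dim}
For $g\geq5$ we have $\dim\cW_g=3g+\max\{0,\lfloor(g-9)/4\rfloor\}$.
\end{theorem}

\begin{proof}
Combine \eqref{eq:dimrho}, Theorem~\ref{thm:class}, and Propositions~\ref{prop:upper} and~\ref{prop:lower}.
\end{proof}

In particular, $2c$ is not effective on a very general principally polarized tropical abelian variety of dimension $g\geq6$.

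\section{Some consequences}\label{sec:cons}

\subsection{Three-connected curves}
The classical alternative survives for sufficiently connected curves.

\begin{corollary}\label{cor:3conn}
Let $\Gamma$ be a simple $3$-connected metric graph, and let $f\colon\Gamma\to X$ be a balanced map with integral slopes whose image cycle has class $2c$. Then $\Gamma$ has an isometric involution $\tau$ such that $X$ is isogenous either to $\Jac(\Gamma/\tau)$ or to the Prym variety of $\Gamma\to\Gamma/\tau$. In the second case, if $f$ is surjective on first homology, then $X$ is the continuous Prym variety with its principal polarization.
\end{corollary}

\begin{proof}
Let $\sigma=1-i\pi$ be as in Lemma~\ref{lem:dict}. By Lemma~\ref{lem:torelli} and Step~3 in the proof of Proposition~\ref{prop:inv}, we have $\sigma=-\tau_*$ or $\sigma=\tau_*$. These are the two cases. If $\sigma=\tau_*$ and $\pi$ is surjective, then $i\Lambda=(1-\tau_*)H(\Gamma)$, and $i$ identifies $Q$ with $\frac12\langle\cdot,\cdot\rangle$.
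\end{proof}

\subsection{Skeleta of abelian varieties}
Let $K$ be a field of characteristic zero which is complete for a nontrivial non-archimedean absolute value. We may extend scalars, and so we assume that $K$ is algebraically closed.

Non-archimedean uniformization attaches to a principally polarized abelian variety $B$ over $K$ the period lattice $\Lambda(B)$ of its skeleton. This construction is an additive functor. It takes the adjoint $f^\dagger$ of a homomorphism $f$, formed with the principal polarizations, to the adjoint of $\Lambda(f)$. If $B$ is the Jacobian of a curve with skeleton $\Gamma$, then canonically $\Lambda(B)=H(\Gamma)$. See \cite{BR} and \cite[\S2]{LU}.

\begin{proposition}\label{prop:skeleton}
Let $A$ be a principally polarized abelian variety over $K$ with totally degenerate reduction and skeleton $X$. Suppose that some effective $1$-cycle on $A$ is numerically equivalent to twice the minimal class. Then $X$ comes from an unglued Prym forest.
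\end{proposition}

\begin{proof}
Let $C_1,\dots,C_r$ be the normalizations of the components of the cycle, repeated according to their multiplicities. Put $J=\prod_j\Jac(C_j)$, and let $f\colon J\to A$ be the induced homomorphism. The hypothesis on the class gives $ff^\dagger=2$ (see \cite{Mat}, \cite[Chapters 11 and 12]{BL}). So $s=1-f^\dagger f$ is an involution of $J$ preserving the polarization.

It permutes the indecomposable factors $\Jac(C_j)$. By the Torelli theorem \cite[Theorem~12.1]{Mil}, it acts on each stable factor as $\pm\tau_{j*}$ for an involution $\tau_j$ of $C_j$. In genus one we can take $\tau_j=\id$. In higher genus $\tau_j$ acts on the minimal skeleton of $C_j$. So every stable factor gives a piece. A pair of exchanged factors gives the piece consisting of two copies of a skeleton. Thus $(\Lambda(J),\Lambda(s))$ is given by an unglued Prym forest. The maps $\pi=\Lambda(f)$ and $i=\Lambda(f^\dagger)$ satisfy Lemma~\ref{lem:dict}(b), and $\Lambda(s)=1-i\pi$. Hence $X$ comes from this forest.
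\end{proof}

\subsection{The converse of the Poincar\'e--Prym formula}

\begin{theorem}\label{thm:exotic}
Let $g\geq13$, and let $X$ be the simple tropical abelian variety of Proposition~\ref{prop:lower}. Then $X$ has properties \textup{(i)}, \textup{(ii)} and \textup{(iii)} of Theorem~\ref{C}.
\end{theorem}

\begin{proof}
Let $C$ be the connected effective cycle of class $2c$ on $X$. The generalized Poincar\'e formula \cite[Theorem~C]{GhS} gives $c^{\star d}/d!=[\Theta]^{g-d}/(g-d)!$ for all $d$. This proves (i).

We have $\rho(X)=3g+\kappa(g)>3g$. A product of Jacobians and Prym varieties is isogenous to a variety coming from an unglued Prym forest, and so has $\rho\leq3g$ by Proposition~\ref{prop:upper}. Since $\rho$ is an isogeny invariant, (ii) follows. The same bound and Proposition~\ref{prop:skeleton} give (iii).
\end{proof}

\end{document}
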